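# Ultimate CP reach of neutrino factories, superbeams and betabeams

Claude

*Autonomous unpublished manuscript*

## 1. Leptonic CP violation and the choice of facility

The EURONU report [1] compared neutrino factories, superbeams and betabeams by their reach in $\theta_{13}$, the mass ordering and CP violation. The angle $\theta_{13}$ has since been measured, and approved experiments are expected to settle the ordering. The comparison now turns on the CP phase $\delta$.

Later comparisons, such as Refs. [2,3], simulate selected setups. For example, Ref. [3] finds an error of $3.2^\circ$–$3.9^\circ$ at $\delta=0$ for $10^{22}$ muon decays and a 40 kt detector, combined with DUNE and Hyper-Kamiokande. Such studies cannot exclude that some other energy, baseline or detector does far better. Quantum estimation theory gives detector-independent limits [4–6], but for a given baseline and energy or spectrum.

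Here we treat the optimization over all designs at once, for standard three-flavour oscillations. The results are:

- **Sect. 3:** a ceiling on the CP reach of any given beam, valid for every baseline, matter profile and detector response. At the first oscillation maximum it is about twenty times smaller than the quantum Fisher information used in Refs. [4,5].
- **Sect. 4:** the main result, a ceiling that is also independent of the beam energy. It limits the precision at $\delta=0,\pi$ and the determination of the sign of $\sin\delta$. No expansion in small parameters is made.
- **Sect. 5:** the optimal design for the $\nu_e\leftrightarrow\nu_\mu$ channels. We find it exactly in the small-parameter limit. At the physical parameter values, its error is within a factor 1.6 of the bound, even with all other oscillation parameters free.
- **Sect. 6:** the comparison of facilities. With the exposure of Ref. [3], unpolarized muons and a linear cross section, no neutrino factory reaches $0.6^\circ$ at $\delta=0,\pi$.

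All numerical results are evaluations of the formulas given. No simulation is used.

## 2. Tools: from parent decays to sensitivities

### 2.1 Oscillation amplitudes

The Hamiltonian is $H=M/2E+V(x)\,\mathrm{diag}(1,0,0)$, with $M=U\,\mathrm{diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,U^\dagger$ in the standard parametrization. Antineutrinos follow from $\delta\to-\delta$, $V\to-V$. All bounds below hold for both polarities and both mass orderings. Define

$$
\Delta_s=s_{12}c_{12}\Delta m^2_{21},\qquad \Delta_a=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21},\qquad r=\frac{\Delta m^2_{31}\Delta m^2_{32}}{\Delta_a^2},\qquad t=\frac{\Delta_s}{s_{13}\Delta_a}.
$$

We use the known factorization of $\theta_{23}$ and $\delta$ [7]. Up to a multiple of the identity, $H=R_{23}\Gamma H'\Gamma^\dagger R_{23}^T$, where $\Gamma=\mathrm{diag}(1,1,e^{i\delta})$ and

$$
H'=\omega|v\rangle\langle v|+\eta|2\rangle\langle2|+\kappa\big(|2\rangle\langle u|+|u\rangle\langle2|\big)+V(x)|1\rangle\langle1|. \tag{1}
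$$

Here $u=(c_{13},0,-s_{13})$, $v=(s_{13},0,c_{13})$, and

$$
\omega=\frac{\Delta_a}{2E},\qquad \kappa=\frac{\Delta_s}{2E},\qquad \eta=\frac{\Delta m^2_{21}\cos2\theta_{12}}{2E},\qquad \omega^2-\eta\omega-\kappa^2=r\omega^2 .
$$

Let $S'$ be the evolution matrix of $H'$ over the baseline $L$. The amplitudes $a=S'_{31}$ and $b=S'_{21}$ do not depend on $\delta$, and

$$
P_{e\mu}=|c_{23}b+s_{23}e^{i\delta}a|^2,\qquad P_{e\tau}=|s_{23}b-c_{23}e^{i\delta}a|^2,\qquad P_{ee}=|S'_{11}|^2. \tag{2}
$$

Since $H(\delta)^T=H(-\delta)$, the probability $P_{\mu e}(\delta)$ equals $P_{e\mu}(-\delta)$ for the reversed matter profile.

We repeatedly use the following consequence of unitarity. If $i\,d\varphi/dx=\mathcal H(x)\varphi+j(x)$, with $\mathcal H$ Hermitian and $\varphi(0)=0$, then

$$
\|\varphi(L)\|\le\int_0^L\|j(x)\|\,dx. \tag{3}
$$

Applied to the second component in Eq. (1), it gives $|b|\le\kappa L$.

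Our reference values are $\Delta m^2_{21}=7.5\times10^{-5}$ eV², $\Delta_a=2.49\times10^{-3}$ eV², $s_{12}^2=0.309$, $s_{13}^2=0.022$ and $\theta_{23}=45^\circ$. They give $\Delta_s=3.466\times10^{-5}$ eV², $r=0.988$ and $t=0.0938$.

### 2.2 Event rates

All three facilities produce neutrinos in decays. Let $f(E_*)$ be the normalized rest-frame spectrum of an unpolarized parent. Towards the detector the energy is $E=DE_*$, where the Doppler factor obeys $D\le2\gamma$. The fluence per decay is $D^2f\,dE_*/4\pi L^2$. For $N$ decays producing flavour $\alpha$, and $N_T$ target nucleons, the mean number of charged-current interactions of flavour $\beta$ is

$$
d\nu_\beta=\frac{NN_T}{4\pi L^2}\,\frac{E^2}{E_*^2}\,\sigma_\beta(E)\,P_{\alpha\beta}\,f(E_*)\,dE_* . \tag{4}
$$

We write $\sigma(E)$ for a common upper bound on the $\sigma_\beta(E)$, and $\langle\cdot\rangle$ for the average over decays.

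The data are independent Poisson counts with positive means $n_i=B_i+\sum_j\epsilon_{ij}\nu_j$. The index $j$ runs over sources, flavours and true energies. The response is arbitrary apart from $\epsilon_{ij}\ge0$ and $\sum_i\epsilon_{ij}\le1$. The backgrounds $B_i\ge0$, which include neutral currents, do not depend on $\delta$.

For two phases, set $d^2(\delta,\delta')=\sum_i(\sqrt{n_i}-\sqrt{n_i'})^2$. The number $\sqrt{n_i}$ is the Euclidean norm of the vector with entries $\sqrt{B_i}$ and $\sqrt{\epsilon_{ij}\nu_j}$. The triangle inequality therefore gives

$$
(\sqrt{n_i}-\sqrt{n_i'})^2\le\sum_j\epsilon_{ij}\big(\sqrt{\nu_j}-\sqrt{\nu_j'}\big)^2 .
$$

Summing over $i$, we obtain

$$
d^2\le\sum_{\rm sources}\frac{NN_T}{4\pi}\left\langle\frac{\sigma(E)}{E_*^2}\,\frac{E^2}{L^2}\sum_\beta\Big(\sqrt{P_{\alpha\beta}(\delta)}-\sqrt{P_{\alpha\beta}(\delta')}\Big)^2\right\rangle . \tag{5}
$$

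This is the standard contraction property of the Hellinger distance. Several detectors contribute additively. A channel that feeds no bin can be omitted.

### 2.3 Performance indicators

The Fisher information on $\delta$ is

$$
I(\delta)=\sum_i\frac{(\partial_\delta n_i)^2}{n_i}=\lim_{\delta'\to\delta}\frac{4d^2}{(\delta-\delta')^2},
$$

and the Cramér–Rao error obeys $\Delta\delta\ge I^{-1/2}$.

Discovery potentials use the Poisson $\Delta\chi^2$ between expected counts. It satisfies

$$
\Delta\chi^2=2\sum_i\Big(n_i'-n_i+n_i\ln\frac{n_i}{n_i'}\Big)\le4\Lambda d^2,\qquad\text{for any }\ \Lambda\ge\frac{2+\max_i\sqrt{n_i/n_i'}}{3}. \tag{6}
$$

To see this, put $\xi^2=n_i/n_i'$ and compare $2(1-\xi^2+2\xi^2\ln\xi)$ with $\frac43(2+\xi)(\xi-1)^2$. Both vanish at $\xi=1$ together with their first derivatives. Their second derivatives obey $8+8\ln\xi\le8\xi$.

In practice $\Lambda$ is close to one: $\Lambda=1.08$ suffices if no ratio $n_i/n_i'$ exceeds 1.5. Marginalizing over oscillation parameters or systematic pulls only lowers $I$ and $\Delta\chi^2$, so all upper bounds survive it.

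## 3. A ceiling for a given beam

### 3.1 The setup

We fix the source and the detector mass, and leave the baseline, matter profile and detector response free.

The matrix $\Gamma$ differs from $\mathrm{diag}(1,e^{-i\delta},1)$ by an overall phase and a rephasing of $\nu_e$. Neither affects a probability. With this second choice, $\delta$ enters only through the term $\kappa(e^{-i\delta}|2\rangle\langle u|+\mathrm{h.c.})$.

The Hamiltonians for two phases then differ by an operator of norm $\kappa|e^{i\delta}-e^{i\delta'}|$. Applying Eq. (3) to the difference of the two evolved states gives

$$
\sum_\beta\Big(\sqrt{P_{\alpha\beta}(\delta)}-\sqrt{P_{\alpha\beta}(\delta')}\Big)^2\le\Big(\frac{\Delta_sL}{E}\Big)^2\sin^2\frac{\delta-\delta'}2 . \tag{7}
$$

For a single $\nu_e\leftrightarrow\nu_\mu$ channel, Eq. (2) and $|b|\le\kappa L$ give the same bound multiplied by $c_{23}^2$.

### 3.2 Results

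The baseline cancels when Eq. (7) is inserted in Eq. (5).

**Bound I.** *For every baseline, matter profile and detector response,*

$$
d^2(\delta,\delta')\le K\sin^2\frac{\delta-\delta'}2,\qquad I(\delta)\le K,\qquad K=\sum_{\rm sources}\frac{NN_T\Delta_s^2}{4\pi}\left\langle\frac{\sigma(E)}{E_*^2}\right\rangle . \tag{8}
$$

*If only $\nu_e\leftrightarrow\nu_\mu$ events are recorded, $K$ may be replaced by $c_{23}^2K$.*

By Eq. (6), CP violation cannot be established at $N_\sigma$ standard deviations within $2\arcsin[N_\sigma/(2\sqrt{\Lambda K})]$ of $0$ or $\pi$. For $\Lambda K\ge N_\sigma^2/2$, the CP fraction used in Ref. [1] therefore obeys

$$
f_{\rm CP}\le1-\frac4\pi\arcsin\frac{N_\sigma}{2\sqrt{\Lambda K}} . \tag{9}
$$

For smaller $\Lambda K$ it vanishes.

For an on-axis beam and a linear cross section, $K\propto\gamma\langle1/E_*\rangle$. This is the quality factor of Zucchelli [8], which here becomes an inequality with an explicit constant. Moving a detector along the beam to the second oscillation maximum leaves $K$ unchanged, although it may reduce the effect of systematic errors.

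The quantum Fisher information of Refs. [4,5] is computed in the standard phase convention. For a $\nu_\mu$ beam it tends to $4P_{\mu e}(1-P_{\mu e})$ as $\Delta m^2_{21}\to0$, where $\delta$ is unobservable. At the first maximum this is about $0.16$ per unoscillated event. Equation (7) gives at most $(2\pi\Delta_s/\Delta_a)^2=0.0077$ there. Most of the larger number comes from a rephasing of $\nu_e$.

## 4. A ceiling for all energies

### 4.1 The setup

Bound I grows with the beam energy. Lipari [9] showed by a high-energy expansion that the growing sensitivity is to $\cos\delta$, while CP-odd effects become harder to see. Pinney and Yasuda [10] also found a loss of sensitivity at high energy. Bueno et al. [11] found that the gain with baseline at fixed $L/E$ is ended by matter effects near 5000 km. We now turn these observations into one inequality valid for all $E$ and $L$.

For $\sin\delta\ne0$ define

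$$
G_{\alpha\beta}(\delta)=\frac{\big(\sqrt{P_{\alpha\beta}(\delta)}-\sqrt{P_{\alpha\beta}(-\delta)}\big)^2}{\sin^2\delta}.
$$

At $\delta_0=0,\pi$, define $G_{\alpha\beta}$ as the limit of $4\big(\sqrt{P(\delta)}-\sqrt{P(\delta_0)}\big)^2/(\delta-\delta_0)^2$. It equals $(\partial_\delta P)^2/P$ when $P>0$.

Suppose that $\sqrt P=|Z(\delta)|$, with $Z$ smooth and $2\pi$-periodic. Then

$$
|Z(\delta)-Z(-\delta)|\le B|\sin\delta|\ \text{ for all }\delta\quad\Longrightarrow\quad G\le B^2\ \text{ for all }\delta. \tag{10}
$$

This includes $\delta_0$, because the hypothesis implies $|\partial_\delta Z(\delta_0)|\le B/2$. The same holds for a vector of amplitudes and the sum of their $G$'s.

We assume $\bar t\equiv|t|\max(\tan\theta_{23},\cot\theta_{23})<1$, which the data amply satisfy.

### 4.2 The solar amplitude in matter

For constant $V$, the matrices $H'$ and $S'$ commute. The $\langle2|\cdots|u\rangle$ element of $H'S'=S'H'$ reads

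$$
Vc_{13}\,b=\eta S'_{2u}+\kappa\,(S'_{uu}-S'_{22}).
$$

Put $s=|S'_{2u}|$. Unitarity bounds both $|S'_{uu}|$ and $|S'_{22}|$ by $\sqrt{1-s^2}$. Hence

$$
|V|c_{13}|b|\le|\eta|s+2\kappa\sqrt{1-s^2}\le\sqrt{\eta^2+4\kappa^2}=\frac{\Delta m^2_{21}}{2E}. \tag{11}
$$

This is exact, including at the solar and atmospheric resonances.

For a varying profile, let $\bar S'$ be the evolution in a constant potential $\bar V\neq0$. Then

$$
b=\bar S'_{21}(L)-i\int_0^L\bar S'_{21}(L-x)\,[V(x)-\bar V]\,S'_{11}(x)\,dx .
$$

Apply Eq. (11) to $\bar S'_{21}$, and recall that $|b|\le\kappa L$. We obtain $|b|\le\Delta m^2_{21}\ell/(2Ec_{13})$ for any length

$$
\ell\ge\min\left\{\frac L2,\ \inf_{\bar V}\frac{1+\int_0^L|V-\bar V|\,dx}{|\bar V|}\right\}. \tag{12}
$$

For constant density we take $\ell=1/|V|$.

Now use Eq. (10) with $Z=c_{23}e^{-i\delta}b+s_{23}a$. The result is

$$
\sqrt{G_{e\mu}}\le c_{23}\frac{\Delta_sL}{E}\,A_1,\qquad A_1=\frac{2\ell}{L\,c_{13}\sin2\theta_{12}} . \tag{13}
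$$

### 4.3 The CP-odd amplitude

A different choice of $Z$ displays the suppression at high energy. Put $\tan\chi=t$ with $|\chi|<\pi/2$, and define

$$
|\parallel\rangle=\sin\chi|2\rangle+\cos\chi|3\rangle,\qquad |\perp\rangle=\cos\chi|2\rangle-\sin\chi|3\rangle .
$$

In the basis $(1,\parallel,\perp)$ the Hamiltonian is tridiagonal for every profile. From Eq. (1),

$$
H'_{\perp1}=0,\qquad h\equiv H'_{\parallel1}=\frac{s_{13}c_{13}\omega}{\cos\chi},\qquad k\equiv H'_{\perp\parallel}=-t\,r\,\omega\cos^2\chi .
$$

Let $\psi$ be the state that starts as $|1\rangle$. Equation (3), applied to the pair $(\psi_\parallel,\psi_\perp)$, gives $|\psi_\parallel(x)|\le|h|x$. Applied to $\psi_\perp$ alone, it then gives

$$
|\psi_\perp(L)|\le\tfrac12|hk|L^2=\tfrac12\,c_{13}\cos\chi\;r\,\kappa|\omega|L^2 . \tag{14}
$$

The $\nu_e\to\nu_\mu$ amplitude is $p\psi_\parallel+q\psi_\perp$, where

$$
p=c_{23}\sin\chi+s_{23}\cos\chi\,e^{i\delta},\qquad q=c_{23}\cos\chi-s_{23}\sin\chi\,e^{i\delta}.
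$$

Choose $Z=|p|\psi_\parallel+(qp^*/|p|)\psi_\perp$. Under $\delta\to-\delta$, the first term is unchanged and $qp^*$ is conjugated. Moreover,

$$
\mathrm{Im}(qp^*)=-s_{23}c_{23}\sin\delta,\qquad |p|\ge s_{23}\cos\chi\,(1-\bar t).
$$

Equations (10) and (14) now give

$$
\sqrt{G_{e\mu}}\le\frac{2c_{23}|\psi_\perp|}{(1-\bar t)\cos\chi}\le c_{23}\frac{\Delta_sL}{E}\,A_2,\qquad A_2=\frac{c_{13}\,r}{1-\bar t}\,\frac{|\Delta_a|L}{4E}. \tag{15}
$$

Reversing the profile leaves Eq. (12) unchanged, so Eqs. (13) and (15) also hold for $G_{\mu e}$. The substitution $(c_{23},s_{23})\to(-s_{23},c_{23})$ gives them for $G_{e\tau}$, with prefactor $s_{23}$. Finally, $G_{ee}=0$.

### 4.4 Muon disappearance and tau appearance

Take the density to be constant. Then $S'$ is symmetric, the $\nu_\mu\to\nu_\mu$ amplitude is even in $\delta$, and $G_{\mu\mu}=0$.

For $\nu_\mu\to\nu_\tau$ write $e^{-iHL}=g_0+g_1H+g_2H^2$, a decomposition equivalent to that of Ref. [12]. The $g_i$ depend only on $L$ and the eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$, so they are independent of $\delta$.

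The coefficient $g_2$ is the second divided difference of $e^{-i\lambda L}$. First divided differences are at most $L$ in modulus. Therefore

$$
|g_2|\le\frac{2L}{\Omega},\qquad\Omega=\lambda_3-\lambda_1 . \tag{16}
$$

The spread $\Omega$ is at least the eigenvalue gap of any $2\times2$ compression of $H'$. The planes $(u,2)$ and $(2,3)$ give, respectively,

$$
\Omega\ge\sqrt{(Vc_{13}^2-\eta)^2+4\kappa^2}\ge|V|c_{13}^2\sin2\theta_{12},\qquad\Omega\ge\frac{\Delta_b}{2E}, \tag{17}
$$

where $\Delta_b=|c_{13}^2\Delta_a-\Delta m^2_{21}\cos2\theta_{12}|$.

Equation (1) also gives $|M_{\mu\tau}|\ge s_{23}c_{23}\Delta_b-s_{13}\Delta_s$, which is positive for the measured parameters. The Jarlskog identity [13] states that

$$
|\mathrm{Im}(M_{e\mu}M_{\mu\tau}M_{\tau e})|=\mathcal J|\sin\delta|,\qquad\mathcal J=s_{23}c_{23}s_{13}c_{13}^2\,r\,\Delta_s\Delta_a^2 .
$$

Choose $Z=|H_{\tau\mu}|g_1+(H^2)_{\tau\mu}H_{\mu\tau}\,g_2/|H_{\tau\mu}|$. Under $\delta\to-\delta$ the coefficient of $g_2$ is conjugated, and nothing else changes. Hence $\sqrt{G_{\mu\tau}}\le\mathcal J|g_2|/(2E^2|M_{\mu\tau}|)$.

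Use Eq. (16), and bound $\Omega^2$ by the product of the two estimates in Eq. (17). This yields

$$
G_{\mu\tau}\le C'\Big(\frac{\Delta_sL}{E}\Big)^2\frac{|\Delta_a|}{2|V|E},\qquad C'=\frac{r^2|\Delta_a|^3\sin^22\theta_{13}}{\Delta_b\,[\Delta_b-s_{13}\Delta_s/(s_{23}c_{23})]^2\sin2\theta_{12}} . \tag{18}
$$

At the reference values, $C'=0.102$.

For an arbitrary profile a weaker estimate is available. Choose flavour phases that make $M_{e\mu}$ and $M_{\mu\tau}$ real and positive. Then $H(\delta)-H(-\delta)$ acts only on the $e\tau$ plane, with norm $\mathcal J|\sin\delta|/(E|M_{e\mu}M_{\mu\tau}|)$.

By Eq. (3), the part of an initial $\nu_\mu$ in that plane has norm at most $x\sqrt{|M_{e\mu}|^2+|M_{\mu\tau}|^2}/2E$. A second use of Eq. (3) bounds $(\sum_\beta G_{\mu\beta})^{1/2}$. Multiplying by the bound $\Delta_sL/E$ on the same quantity from Eq. (7), we find

$$
\sum_\beta G_{\mu\beta}\le\frac{\Delta_s\mathcal JL^3}{4E^3}\sqrt{|M_{e\mu}|^{-2}+|M_{\mu\tau}|^{-2}} . \tag{19}
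$$

### 4.5 Results

Define

$$
E_r=\frac{|\Delta_a|\ell}2,\qquad C=\frac{r}{(1-\bar t)\sin2\theta_{12}},\qquad w(z)=\min(z,1/z).
$$

For constant density, $E_r$ is essentially the atmospheric resonance energy. At the reference values, $C=1.18$.

The two factors in Eqs. (13) and (15) satisfy $A_1A_2=CE_r/E$ and $A_1/A_2=E/E_0$, where $E_0$ does not depend on $E$. Since $\min(A_1^2,A_2^2)=A_1A_2\,w(A_1/A_2)$,

$$
\frac{G_{e\mu}}{c_{23}^2},\ \ \frac{G_{\mu e}}{c_{23}^2},\ \ \frac{G_{e\tau}}{s_{23}^2}\ \le\ C\Big(\frac{\Delta_sL}{E}\Big)^2\frac{E_r}{E}\,w\Big(\frac E{E_0}\Big). \tag{20}
$$

The factor $L^2/E^3$ cancels the flux and a linear cross section in Eq. (5). The spectrum then enters only through

$$
W=\sup_{\varepsilon>0}\int dE_*\,f(E_*)\,\frac{w(E_*/\varepsilon)}{E_*^2},
$$

which is a property of the parent at rest.

**Bound II.** *Let $\sigma(E)\le\sigma_0E$, and let the density be constant. For every boost, off-axis angle, baseline and detector response,*

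$$
I(0),\ I(\pi)\le I_{\max},\qquad d^2(\delta,-\delta)\le I_{\max}\sin^2\delta\quad\text{for all }\delta,
$$

*where*

$$
I_{\max}=\sum_{\rm sources}\frac{NN_T\Delta_s^2\,\sigma_0E_r}{4\pi}\times
\begin{cases}C\,W&\text{for }\nu_e,\ \bar\nu_e,\\[2pt] c_{23}^2\,C\,W+C'\langle E_*^{-2}\rangle&\text{for }\nu_\mu,\ \bar\nu_\mu.\end{cases} \tag{21}
$$

*If no tau events are recorded, the last factor is $c_{23}^2CW$ for both flavours. The contributions of the channels involving $\nu_e$ obey the same bound for any profile, with $\ell$ given by Eq. (12).*

With all channels and an arbitrary profile, Eq. (19) gives a ceiling proportional to $L$. On Earth this too is finite and independent of the energy.

Two limits on the discovery potential follow from Eq. (6).

1. At any exposure, the sign of $\sin\delta$ can be determined for at most a fraction $1-\frac2\pi\arcsin\min\{1,N_\sigma/(2\sqrt{\Lambda I_{\max}})\}$ of the phases.
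2. For any fixed design, as the exposure grows,
$$
1-f_{\rm CP}\ge[1+o(1)]\,\frac{2N_\sigma}{\pi\sqrt{I_{\max}}} . \tag{22}
$$

The second statement is only asymptotic. At finite $\delta$, exact knowledge of the other parameters would allow CP violation to be inferred from $\cos\delta$ [9]. That route is limited by Bound I.

## 5. Optimization of baseline and energy

### 5.1 The setup

Consider a monochromatic source, constant density, $\sigma=\sigma_0E$ and an ideal detector for the golden channel $\nu_e\to\nu_\mu$. Put $X=|\Delta_a|L/4E$ and $Y=|V|L/2$, so that $E_r/E=X/Y$. At $\delta_0=0,\pi$,

$$
I=\frac{NN_T\Delta_s^2\,\sigma_0E_r}{4\pi E_*^2}\,c_{23}^2\,\Phi,\qquad\Phi=\frac YX\,\frac{G_{e\mu}}{c_{23}^2(\Delta_sL/E)^2}.
$$

Bound II says that $\Phi\le C$. Where $P_{e\mu}>0$, Eq. (2) gives

$$
G_{e\mu}=\frac{4s_{23}^2c_{23}^2\,[\mathrm{Im}(ba^*)]^2}{|s_{23}a\pm c_{23}b|^2}, \tag{23}
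$$

with the upper sign for $\delta_0=0$.

The leading-order form of this expression is known; see Eq. (3.8) of Ref. [2]. That approximation fails near the zeros of $a$ and is not uniform in $X$ and $Y$. The exact bounds above control those regions, so the global optimum can be found.

### 5.2 Results

**Optimum.** *Let $s_{13}\to0$ and $t\to0$ at fixed $\theta_{12}$, $\theta_{23}$, $\Delta_a$ and $V\ne0$. Then*

$$
\sup_{L,E}\Phi\ \to\ g(X_*)^2=0.525,\qquad g(X)=\frac{\sin^2X}{X}, \tag{24}
$$

*where $X_*=1.1656$ solves $\tan X=2X$. The optimal design tends to*

$$
E=E_r,\qquad L=\frac{2X_*}{|V|}=0.371\,L_{\rm magic},\qquad L_{\rm magic}=\frac{2\pi}{|V|}. \tag{25}
$$

*Proof.* Equations (7), (13) and (15) bound $\Phi$ by constants times $Y/X$, $1/(XY)$ and $XY$, respectively. At constant density $\psi_\perp=hkg_2$, so Eqs. (15)–(17) also bound it by a constant times $X/Y$. All four constants stay bounded in the limit. Hence $\Phi<0.4$ outside a fixed compact subset of the open quadrant $X,Y>0$.

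On that subset, $\psi_1(x)\to e^{-iVx}$ uniformly, by Eq. (3). Write $\mathrm{sinc}\,z=\sin z/z$. Integrating the equations for $\psi_2$ and $\psi_3$ gives, uniformly,

$$
\frac b{\kappa L}\to-ie^{-iVL/2}\,\mathrm{sinc}\,Y,\qquad\frac a{s_{13}\omega L}\to-ie^{-i(V+\omega)L/2}\,\mathrm{sinc}\frac{(\omega-V)L}2 .
$$

Take any convergent sequence of points $(X,Y)$ along the limit. There are two cases.

- If the last sinc has a nonzero limit, then $b/a=O(t)\to0$. Equation (23) gives $\Phi\to g(X)g(Y)$.
- Otherwise $(\omega-V)L/2$ tends to a nonzero multiple of $\pi$. At the limit point, $\sin^2X=\sin^2Y$ and $X+Y\ge\pi$. The bound $G_{e\mu}\le4c_{23}^2|b|^2$ then gives
$$
\limsup\Phi\le|\mathrm{sinc}\,X\ \mathrm{sinc}\,Y|\le\frac4{\pi^2}<0.41 .
$$
For $X,Y<\pi$ the second inequality follows from the log-concavity of sinc. In the remaining cases one factor is at most $1/\pi$.

The function $g$ has a unique global maximum, $g(X_*)=0.7246$. Both claims follow. ∎

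The optimum is the resonance energy at 37% of the magic baseline. For a density of 3.3 g/cm³ this means 9.9 GeV and 3650 km. It lies within the range of baselines favoured by numerical scans [14], and near the 4000 km used in Ref. [1].

The same design can be evaluated at the physical parameters without expanding. The spectral decomposition of Eq. (1) gives

$$
b=\kappa c_{13}\sum_i\frac{(\lambda_i-\omega)\,e^{-i\lambda_iL}}{\prod_{j\ne i}(\lambda_i-\lambda_j)},\qquad a=s_{13}c_{13}\sum_i\frac{[\omega(\lambda_i-\eta)-\kappa^2]\,e^{-i\lambda_iL}}{\prod_{j\ne i}(\lambda_i-\lambda_j)} .
$$

For neutrinos with $\omega=V$ and $Y=X_*$, the reference values give

$$
\lambda_i/V=(0.0113,\ 0.8518,\ 1.1484),\qquad|a|=0.1438\,VL,\qquad b/a=0.0294+0.0684\,i .
$$

Therefore

$$
\Phi(\delta_0=0)=0.47,\qquad\Phi(\delta_0=\pi)=0.53, \tag{26}
$$

while $\Phi\le1.18$ for every design. The error at the design (25) is thus within a factor 1.6 of the best possible in this channel. We have not closed this remaining gap at the physical parameter values.

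### 5.3 Parameter correlations

The information in Eq. (26) can be retained when the other oscillation parameters are unknown. We use the familiar comparison of T-conjugate channels [11,15].

Send monochromatic $\nu_e$ and $\nu_\mu$ beams of the same energy along the same baseline. Let each give $N_0$ events at full conversion. The two appearance counts have means $N_0P_{e\mu}(\delta)$ and $N_0P_{e\mu}(-\delta)$.

At $\delta_0$ the two means are equal. Their derivatives with respect to any mixing angle, mass splitting or the density are also equal, while their derivatives with respect to $\delta$ are opposite. All Fisher cross terms with $\delta$ therefore cancel.

The marginalized information is the full $2N_0G_{e\mu}$. For these two sources, and detectors that record no tau events, the factor 1.6 holds with all other oscillation parameters free.

## 6. Updated comparison

For a linear cross section, the type of parent enters Bound I through $\langle1/E_*\rangle$ and Bound II mainly through $W$. Both are listed below, with $z=E_*/E_*^{\max}$. The electron mass is neglected.

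| Parent | Flavour | $E_*^{\max}$ (MeV) | Spectrum | $\langle1/E_*\rangle$ (MeV⁻¹) | $W$ (MeV⁻²) |
|---|---|---|---|---|---|
| Pion | $\mu$ | 29.8 | line | 0.034 | $1.13\times10^{-3}$ |
| Muon | $e$ | 52.8 | $12z^2(1-z)$ | 0.038 | $1.18\times10^{-3}$ |
| Muon | $\mu$ | 52.8 | $2z^2(3-2z)$ | 0.032 | $0.81\times10^{-3}$ |
| Ion | $e$ | 3.5 | $30z^2(1-z)^2$ | 0.71 | 0.43 |

For the three continuous spectra, $W(E_*^{\max})^2$ is the maximum over $0<\zeta\le1$ of

$$
12\zeta\big(-\ln\zeta-\tfrac12+\tfrac23\zeta\big),\qquad2\zeta\big(-3\ln\zeta-\tfrac12+\tfrac43\zeta\big),\qquad30\zeta\big(-\ln\zeta-1+\tfrac43\zeta-\tfrac14\zeta^2\big).
$$

These maxima are 3.29, 2.25 and 5.28. The muon-flavour spectrum also has $\langle z^{-2}\rangle=4$.

The numbers below use $\sigma_0=0.70\times10^{-38}$ cm²/GeV for neutrinos and half of that for antineutrinos. They scale in proportion to $\sigma_0$. Any other cross section can be inserted in Eq. (5), together with Eqs. (18) and (20).

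**Superbeams and betabeams.** Per neutrino produced, pions and muons have similar ceilings. An ion has a ceiling several hundred times higher, but needs a boost in the thousands to reach $E_r$. At lower boosts Bound I is the stronger limit.

For the $\gamma=350$ betabeam of Ref. [1], with $3\times10^{19}$ decays and 500 kt, the golden-channel ceiling is $c_{23}^2K\simeq2.9\times10^3$. For a 25 GeV neutrino factory with $5\times10^{21}$ decays and 50 kt, it is $1.7\times10^3$. Both figures assume equal running in the two polarities. The ceilings are comparable although the numbers of decays differ by two orders of magnitude.

**Neutrino factories.** Take $10^{22}$ unpolarized muon decays and 40 kt, the exposure of Ref. [3]. Take any constant density of at least 2.8 g/cm³, with $Y_e=1/2$, so that $E_r\le11.7$ GeV. Equation (21) is largest when all the muons are positive, and gives:

| Events recorded | $I_{\max}$ | $\Delta\delta$ at $\delta=0,\pi$ |
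|---|---|---|
| Electrons and muons | $4.5\times10^3$ | $\ge0.85^\circ$ |
| All three flavours | $8.2\times10^3$ | $\ge0.63^\circ$ |

These limits hold for every muon energy, baseline and sharing of the run between polarities. They allow perfect charge identification and no systematic errors. Muon polarization at most doubles each spectrum, so it could lower them by at most a factor $\sqrt2$.

A leading-order estimate indicates that the first limit is not far from attainable. In the limit of Sect. 5.2, the factor $CW$ in the $\nu_e\leftrightarrow\nu_\mu$ terms of Eq. (21) is replaced by $g(Y)\langle g(X)/E_*^2\rangle$. At $Y=X_*$ and $E_\mu=3.6E_r$, the two spectral averages are 2.64 and 1.77 in units of $(E_*^{\max})^{-2}$. At 2.8 g/cm³ this gives $\Delta\delta\simeq1.2^\circ$ for an ideal detector with the other parameters fixed.

For a fixed number of decays and detector mass, the precision at the CP-conserving points is therefore limited by the matter resonance energy of the Earth. Going beyond Eq. (21) requires more decays, more target mass, or a parent with a softer neutrino spectrum. Further acceleration or a longer baseline cannot do it.
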